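\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}

\title{\bf Coarse Information Design in Many Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent\textit{Abstract:}
A designer with $N$ signals wants to influence the posterior mean of a $d$-dimensional state. Her value function is smooth but need not be convex. If its Hessian is nonsingular with $k\ge1$ positive eigenvalues, then for every full-support prior with a density the loss from coarseness is of exact order $N^{-2/k}$, whatever $d$ is. Under two nondegeneracy conditions we also find the limiting constant and the limiting distribution of signals. Finally, in the absence of bitangency, coarsening the unconstrained optimum is asymptotically optimal if and only if the local value of information varies only by a scalar factor along each pool. This always holds when $k=1$ or $k=d$, and can fail in between.
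\end{quote}

\section{Introduction}

A credit rating, a hospital's star score and a product badge each compress many attributes into one of a few labels. Whoever chooses the labels usually has a stake in the decisions they prompt. States are then pooled for two reasons: labels are scarce, and the designer would rather not tell some states apart. This paper studies how the two reasons interact.

\citet{LSZ} ask which states deserve the closest scrutiny when only $N$ signals are available. They answer the question for a scalar state and a convex or S-shaped value function, and leave richer payoffs and state spaces open. We take a state in $\R^d$ and an arbitrary twice continuously differentiable value function $u$ of the posterior mean. Let $L_N$ be the payoff that the designer loses by having only $N$ signals. We ask how large $L_N$ is, where the signals go, and whether the best coarse experiment can be obtained from the best unconstrained one.

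Our first result is that the relevant dimension is the number $k$ of directions in which $u$ is convex. When the Hessian is nonsingular, $L_N$ lies between two positive multiples of $N^{-2/k}$ (Theorem~\ref{thm:rate}). The prior has no effect on the exponent. A designer whose value function is strongly convex needs on the order of $\eps^{-d/2}$ signals to come within $\eps$ of her unconstrained payoff. A designer with something to hide needs on the order of $\eps^{-k/2}$.

Our second result identifies the limit of $N^{2/k}L_N$ and the limiting distribution of the induced posterior means (Theorem~\ref{thm:sharp}). The unconstrained optimum collapses $(d-k)$-dimensional pools of states onto a $k$-dimensional set. Signals spread over this set with density proportional to $(g\kappa)^{k/(k+2)}$, where $g$ measures how likely a pool is and $\kappa$ measures the cost of confusing it with its neighbors. For a scalar state the density is proportional to $(fu'')^{1/3}$ on the fully revealed region, where $f$ is the prior density.

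Our third result concerns a natural two-step procedure: solve the persuasion problem without the constraint, then coarsen the solution as well as possible. For the value functions that \citet{LSZ} solve, the optimal coarse experiment is indeed less informative than the unconstrained one. We give a necessary and sufficient condition for the procedure to be asymptotically optimal (Theorem~\ref{thm:sep}). When the condition fails, a designer with a large but finite budget makes her signal depend on information that she would conceal if the budget were unlimited.

Two things make the problem harder than quantization. First, the unconstrained solution is not known in closed form and need not be smooth, so the regularity that we use must be derived from optimality. Second, $u$ is concave along pools. Each signal must therefore draw on a pool in a way that preserves its mean, and this requirement links the choices made in different parts of the state space.

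\textbf{Related literature.}
The closest work besides \citet{LSZ} is by \citet{MCS} and \citet{MS}. They show that finite partitions solve the coarse problem and that $L_N\to0$. They also relate the dimension of the set of optimal posterior means to the number of convex directions of $u$. \citet{KS} study the same geometry for quadratic $u$. Our Lemma~\ref{lem:cover}(i), which gives the easy half of Theorem~\ref{thm:rate}, is a form of their dimension bound. To our knowledge, the matching lower bound, the constant and the distribution of signals were not known for saddle-shaped $u$. We rely on the price functions of \citet{DM} and \citet{DK}. \citet{DKQ}, \citet{AT} and \citet{LT} study limited communication with finitely many states. Losses of order $N^{-2}$ in scalar problems go back at least to \citet{Wilson}, and \citet{BYZ} apply quantization to finite menus.

For convex $u$ the problem is quantization under a Bregman divergence. The quadratic case is the theorem of \citet{Zador}, for which see \citet{GL}, and \citet{BP} prove a Bregman version. These results correspond to $k=d$. The idea that an encoder can gain by reshaping cells when it knows the distortion measure appears in \citet{MWZ}. Our lower bound follows the blow-up method of \citet{FM} and uses an inequality of \citet{Peyre}. One step in the proof of Proposition~\ref{prop:local} parallels the observation of \citet{AA} that product lattices are never optimal.

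\section{Model}

The state $\theta$ has distribution $F$ on a compact convex set $\Theta\subset\R^d$ with nonempty interior. We assume that $F$ has a density $f$ and support $\Theta$. An experiment is a random variable $\sigma$ jointly distributed with $\theta$. It induces the posterior mean $m_\sigma=\E[\theta\mid\sigma]$, and the designer receives $\E u(m_\sigma)$. The value function $u$ is twice continuously differentiable near $\Theta$, with Hessian $H$ and tangent planes
\[
\ell_x(\theta)=u(x)+\nabla u(x)\cdot(\theta-x).
\]
Let $V$ be the maximal payoff over all experiments, which is attained by weak compactness. The loss of an experiment is $L(\sigma)=V-\E u(m_\sigma)$, and $L_N$ is the infimum of $L(\sigma)$ over experiments with at most $N$ values.

We write $A[v]=v\cdot Av$ for a symmetric matrix $A$, and $\E[Y;\Omega]=\E[Y\mathbf 1_\Omega]$. The letters $c$ and $C$ denote positive constants that may change from line to line.

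\begin{example}[Disclosure of prospects]\label{ex:rs}
In \citet{RS}, a prospect yields profit $\theta_1\in[0,1]$ to the sender and value $\theta_2\in[0,1]$ to a receiver whose outside option is uniform on $[0,1]$. The value function is $u(x)=x_1x_2$. Its Hessian has one positive and one negative eigenvalue.
\end{example}

Fix an optimal unconstrained experiment. Let $X$ be its posterior mean, $G$ the law of $X$, and $\Gamma$ the support of $G$. Let $F_x$ be the law of $\theta$ given $X=x$. The \emph{pool} $C_x$ is the convex hull of the support of $F_x$. Since $x$ is the mean of $F_x$, it lies in the relative interior of $C_x$.

Because $u$ is Lipschitz, the duality theorem of \citet{DK} for moment persuasion provides a convex Lipschitz function $p\ge u$ on $\Theta$ with $\E p(\theta)=V$. Define the \emph{regret} from treating state $\theta$ as if it belonged to the pool of $\xi\in\Gamma$ by
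\[
R(\theta,\xi)=p(\theta)-\ell_\xi(\theta).
\]
The first two parts of the next lemma are standard complementary slackness.

\begin{lemma}\label{lem:dual}
\textup{(i)} If $p(x)=u(x)$, then $\ell_x\le p$ on $\Theta$.

\textup{(ii)} We have $p=u$ on $\Gamma$, $R(\theta,X)=0$ almost surely, and $p=\max_{\xi\in\Gamma}\ell_\xi$.

\textup{(iii)} Almost surely $p$ is differentiable at $\theta$, and there is $c(\theta)>0$ such that
\[
R(\theta,\xi)\ge c(\theta)\,|\nabla u(\xi)-\nabla u(X)|^2\qquad\text{for all }\xi\in\Gamma .
\]
\end{lemma}

\begin{proof}
At a point where $p=u$, the directional derivatives of $p$ are at least those of $u$. Convexity gives (i). Next, $V=\E p(\theta)\ge\E p(X)\ge\E u(X)=V$, so $p=u$ on $\Gamma$. Thus $R(\theta,X)\ge0$, and its expectation is zero. Continuity and full support complete (ii).

By Alexandrov's theorem, almost surely $p(\theta+v)\le\ell_X(\theta+v)+C_\theta|v|^2$ for small $v$. Put $\Delta=\nabla u(\xi)-\nabla u(X)$. Since $\ell_\xi\le p$, we get $R(\theta,\xi)\ge\Delta\cdot v-C_\theta|v|^2$. As $\Delta$ is bounded, we may take $v$ to be a fixed small multiple of $\Delta$.
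\end{proof}

In particular, $p=\ell_x$ on $C_x$ for $G$-almost every $x$. Now attach a \emph{label} $\xi_i\in\Gamma$ to each signal $i$ of a finite experiment. Because $\ell_{\xi_i}$ is affine,
\begin{equation}\label{eq:loss}
L(\sigma)=\E R(\theta,\xi_\sigma)+\E\big[\ell_{\xi_\sigma}(m_\sigma)-u(m_\sigma)\big].
\end{equation}
By Lemma~\ref{lem:dual}(ii) we can always choose \emph{supporting} labels, meaning that $\ell_{\xi_i}(m_i)=p(m_i)$. Both terms in \eqref{eq:loss} are then nonnegative.

Call $\sigma$ a \emph{coarsening} of $X$ if it is jointly distributed with $(\theta,X)$ so that $\E[\theta\mid X,\sigma]=X$. This covers every garbling of every experiment whose posterior mean is $X$. For a coarsening,
\begin{equation}\label{eq:garble}
L(\sigma)=\E\big[u(X)-\ell_{m_\sigma}(X)\big]\le C\,\E|X-m_\sigma|^2 .
\end{equation}
If separate signals are used on disjoint events of the form $\{X\in\Omega\}$, then losses add across the events, and \eqref{eq:loss} and \eqref{eq:garble} apply to each event separately.

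\section{The Cost of Coarseness}

Let $k$ be the largest number of nonnegative eigenvalues that $H(x)$ has at a point $x\in\Gamma$. Let $\Gamma_+$ be the set of $x\in\Gamma$ at which $H(x)$ has $k$ positive eigenvalues. It is relatively open in $\Gamma$. If $H$ is nonsingular on $\Theta$, then $k$ is its number of positive eigenvalues and $\Gamma_+=\Gamma$.

\begin{theorem}\label{thm:rate}
If $k=0$, then $L_N=0$ for large $N$. If $k\ge1$ and $\Gamma_+\neq\emptyset$, then
\[
cN^{-2/k}\le L_N\le CN^{-2/k}\qquad\text{for all }N.
\]
If $k\ge1$ and $\Gamma_+=\emptyset$, then $N^{2/k}L_N\to0$. In all cases, $L_N\ge cN^{-2/j}$ whenever $H$ has $j\ge1$ positive eigenvalues at some point of $\Gamma$.
\end{theorem}

The upper bounds hold because $\Gamma$ is small.

\begin{lemma}\label{lem:cover}
\textup{(i)} For $\delta\le1$, the set $\Gamma$ can be partitioned into at most $C\delta^{-k}$ Borel sets of diameter at most $\delta$.

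\textup{(ii)} Let $k\ge1$ and $\eps>0$. For all small $h$, there is a coarsening on the event $\{X\notin\Gamma_+\}$ with at most $\eps h^{-k}$ signals and loss at most $\eps h^2$.
\end{lemma}

\begin{proof}
Fix $x_0\in\Gamma$, and let $P$ be the orthogonal projection onto the sum of the nonnegative eigenspaces of $H(x_0)$. For $x,x'\in\Gamma$ tending to $x_0$ and $v=x'-x$,
\[
0\le R(x,x')+R(x',x)=(\nabla u(x')-\nabla u(x))\cdot v\le C|Pv|^2-c|v-Pv|^2+o(|v|^2).
\]
Hence, on a neighborhood of $x_0$ in $\Gamma$,
\begin{equation}\label{eq:graph}
|x'-x|\le C\,|P(x'-x)|.
\end{equation}
Since $P$ has rank at most $k$ and $\Gamma$ is compact, (i) follows.

For (ii), fix $\eta\in(0,1)$. Partition $\Gamma\setminus\Gamma_+$ into $Cr^{-k}$ sets of diameter at most $r$, with $r$ so small that $H$ varies by at most $\eta^2$ over distance $r$. Pick a point in each set, and let $P_+$ project onto the positive eigenspaces of $H$ at that point. Its rank is at most $k-1$. Split the set into $C\eta^{1-k}$ parts whose images under $P_+$ have diameter at most $\eta r$, and reveal the part containing $X$. On the convex hull of the set, $H[v]\le C|P_+v|^2+\eta^2|v|^2$. So the loss in \eqref{eq:garble} is at most $C\eta^2r^2$. With $\delta=\eta r$, we use $C\eta\delta^{-k}$ signals and lose $C\delta^2$. Take $\delta=(\eps/C)^{1/2}h$ and $\eta$ small.
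\end{proof}

For the lower bound it is not enough that $\Gamma$ is large. We must exclude that $G$ concentrates on a negligible part of it. The next lemma does so, using the fact that convexity of $u$ at the center of a pool forces $p$ to curve all along the pool.

\begin{lemma}\label{lem:ac}
Let $x_0\in\Gamma$, let $H(x_0)$ be positive definite on a subspace $E$, and let $P$ be the orthogonal projection onto $E$. If $U$ is a small ball around $x_0$, then on the event $\{X\in U\}$ the pair $(P\nabla u(X),\,\theta-P\theta)$ has an absolutely continuous law on $E\times E^\perp$.
\end{lemma}

\begin{proof}
For $\lambda\in(0,1)$, let $\Omega_\lambda$ be the set of pairs $(x,\theta)\in(\Gamma\cap\overline U)\times\Theta$ such that $x=\lambda\theta+(1-\lambda)\theta''$ for some $\theta''\in\Theta$, with $R(\theta,x)=R(\theta'',x)=0$. This set is compact and grows as $\lambda$ falls. Since $x$ is in the relative interior of $C_x$, almost every pair $(X,\theta)$ with $X\in U$ lies in some $\Omega_\lambda$. So we may fix a small $\lambda$.

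Take $(x,\theta)$ and $(x',\theta')$ in $\Omega_\lambda$ with $v=\theta'-\theta\in E$. Then $x+\lambda v=\lambda\theta'+(1-\lambda)\theta''$ lies in $\Theta$ and is close to $x_0$. Using $u\le p$, the convexity of $p$, and $R\ge0$ in turn,
\begin{align*}
c\lambda^2|v|^2&\le u(x+\lambda v)-\ell_x(x+\lambda v)\le R(x+\lambda v,x)\le\lambda R(\theta',x)\\
&\le\lambda\big(R(\theta',x)+R(\theta,x')\big)=\lambda\,(\nabla u(x')-\nabla u(x))\cdot v .
\end{align*}
Thus, within $\Omega_\lambda$ and on each slice where $\theta-P\theta$ is constant, $P\theta$ is a Lipschitz function of $P\nabla u(x)$.

Let $\mathcal A\subset E\times E^\perp$ be a compact null set. The states $\theta$ for which some $(x,\theta)\in\Omega_\lambda$ has $(P\nabla u(x),\theta-P\theta)\in\mathcal A$ form a compact set. This set meets almost every slice in a Lipschitz image of a null set. It is therefore null, and has prior probability zero. Inner regularity completes the proof.
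\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The upper bounds follow from Lemma~\ref{lem:cover} and \eqref{eq:garble}. In particular, $\Gamma$ is finite when $k=0$. For the lower bound, apply Lemma~\ref{lem:ac} with $\dim E=j$. There is an event of probability $a>0$ on which $c(\theta)\ge c_0>0$ and $P\nabla u(X)$ has a bounded density. If $\delta$ is a small multiple of $N^{-1/j}$, then any $N$ balls of radius $\delta$ in $E$ capture at most half of this event. With supporting labels, \eqref{eq:loss} and Lemma~\ref{lem:dual}(iii) give $L(\sigma)\ge c_0\delta^2a/2$.
\end{proof}

\section{Where the Signals Go}

From now on $k\ge1$. The longer proofs are in the Appendix.

\subsection{Curvature along a pool}

For $x_0\in\Gamma_+$, let $E\cong\R^k$ be the sum of the positive eigenspaces of $H(x_0)$, and put $t(x)=P\nabla u(x)$. By \eqref{eq:graph}, the map $t$ is bi-Lipschitz on $\Gamma\cap\overline U\subset\Gamma_+$ for a small ball $U$ around $x_0$. We call it a \emph{chart}. By Lemma~\ref{lem:ac}, $t(X)$ has a density $g$ on the event $\{X\in U\}$. Cover $\Gamma_+$ by countably many charts, and assign each point to the first chart that contains it. Lebesgue measure in the charts then defines a measure $\rmd t$ on $\Gamma_+$, and $G=g\,\rmd t$ there.

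\begin{proposition}\label{prop:structure}
The following hold for $G$-almost every $x\in\Gamma_+$.

\textup{(i)} The pool $C_x$ has dimension $d-k$.

\textup{(ii)} There is an affine map $A_x$ from $\R^d$ to the symmetric $k\times k$ matrices such that, uniformly over $\theta\in C_x$,
\begin{equation}\label{eq:expansion}
R(\theta,x')=\tfrac12A_x(\theta)\big[t(x')-t(x)\big]+o(|x'-x|^2)\qquad\text{as }x'\to x\text{ in }\Gamma .
\end{equation}
The matrix $A_x(\theta)$ is positive definite at $\theta=x$ and at $F_x$-almost every $\theta$.

\textup{(iii)} There is a $k$-dimensional subspace $\cT_x$, complementary to the directions of $C_x$, on which $H(x)$ is positive definite and for which $\operatorname{dist}(x'-x,\cT_x)=o(|x'-x|)$ as $x'\to x$ in $\Gamma$.
\end{proposition}

The matrix $A_x(\theta)$ is the local value of information at state $\theta$. It plays the role of $u''$ in the scalar model. At the center of the pool it is the Hessian of $u$ restricted to $\cT_x$, written in the chart. It changes along the pool when $\Gamma$ is curved.

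\begin{definition}
The pool $C_x$ is \emph{umbilic} if $A_x(\theta)$ is a scalar multiple of $A_x(x)$ for every $\theta\in C_x$.
\end{definition}

Almost every pool over $\Gamma_+$ is umbilic when $k=1$, since $A_x$ is then a scalar. The same is true when $k=d$, since these pools are then points.

\subsection{A local design problem}

Near a given pool, a state is described by its position $T$ across pools and its position $Z$ within a pool. Let $\rho$ be a compactly supported distribution on $\R^d$, and let $A$ be an affine map that is positive semidefinite on its support. A \emph{tile} with $n$ signals consists of sites $\tau_1,\dots,\tau_n\in\R^k$ and random variables $(T,Z,\sigma)$. Here $T$ is uniform on $[0,1]^k$, $Z\sim\rho$ is independent of $T$, and $\sigma\in\{1,\dots,n\}$ is \emph{balanced}:
\[
\E[Z\mid\sigma]=\E Z .
\]
The \emph{cost} of the tile is $\E A(Z)[T-\tau_\sigma]$. Define
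\[
\kappa(\rho,A)=\inf\ n^{2/k}\,\E A(Z)[T-\tau_\sigma],
\]
where the infimum runs over all $n$ and all tiles. Write $\kappa(x)=\kappa(F_x,A_x)$.

We compare $\kappa$ with the classical quantization constant. Zador's theorem \citep[Theorem 6.2]{GL} implies that there is $q_k>0$ such that, for every positive definite matrix $A_0$,
\begin{equation}\label{eq:zador}
\lim_{n\to\infty}n^{2/k}\min_{\tau_1,\dots,\tau_n}\E\min_iA_0[T-\tau_i]=q_k(\det A_0)^{1/k}.
\end{equation}
The limit is also the infimum over $n$, because a configuration can be copied into subcubes. It is known that $q_1=1/12$ and $q_2=5/(18\sqrt3)$. Put
\[
\underline\kappa(x)=q_k\int(\det A_x(\theta))^{1/k}\,\rmd F_x(\theta),\qquad
\overline\kappa(x)=q_k(\det A_x(x))^{1/k}.
\]

\begin{proposition}\label{prop:local}
For $G$-almost every $x\in\Gamma_+$, we have $0<\underline\kappa(x)\le\kappa(x)\le\overline\kappa(x)$. If $C_x$ is umbilic, the three numbers are equal. Otherwise $\kappa(x)<\overline\kappa(x)$.
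\end{proposition}

\subsection{The limiting loss and the distribution of scrutiny}

For $\varphi\in\{\underline\kappa,\kappa,\overline\kappa\}$, define a measure on $\Gamma_+$ and a constant by
\[
S_\varphi=(g\varphi)^{k/(k+2)}\,\rmd t,\qquad \cZ(\varphi)=\tfrac12\,S_\varphi(\Gamma_+)^{(k+2)/k}.
\]
We use two conditions, each imposed for $G$-almost every $x\in\Gamma_+$.
\begin{description}
\item[(NB)] \emph{No bitangency.} There is no $x'\ne x$ with $p(x')=u(x')$ and $\ell_{x'}=\ell_x$.
\item[(NF)] \emph{No focal points.} Unless $C_x$ is umbilic, $A_x(\theta)$ is positive definite at every $\theta\in C_x$.
\end{description}
Condition (NB) holds for every prior if $\nabla u$ is injective, for instance if $u$ is a nonsingular quadratic. It also holds at every point of $\Gamma_+$ when $k=d$. Otherwise $p=\ell_x$ on the segment from $x$ to $x'$, whereas $p\ge u>\ell_x$ on a punctured neighborhood of $x$.

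Condition (NF) is automatic when $k=1$ or $k=d$. It also holds if $X$ is a Lipschitz function of $\theta$. In that case $\nabla p$ is Lipschitz, so the constant $C_\theta$ in the proof of Lemma~\ref{lem:dual} is uniform and $A_x(\theta)\ge cI$ on $C_x$.

\begin{theorem}\label{thm:sharp}
\textup{(i)} We always have $\limsup N^{2/k}L_N\le\cZ(\kappa)$.

\textup{(ii)} Under \textup{(NB)}, $\liminf N^{2/k}L_N\ge\cZ(\underline\kappa)$.

\textup{(iii)} Under \textup{(NB)} and \textup{(NF)},
\[
\lim_{N\to\infty}N^{2/k}L_N=\frac12\left(\int_{\Gamma_+}(g\kappa)^{\frac k{k+2}}\,\rmd t\right)^{\frac{k+2}k}<\infty .
\]
If, in addition, $\Gamma_+\ne\emptyset$ and $\sigma_N$ are experiments with at most $N$ signals such that $L(\sigma_N)/L_N\to1$, then their posterior means satisfy
\[
\frac1N\sum_i\delta_{m_i}\ \longrightarrow\ \frac{S_\kappa}{S_\kappa(\Gamma_+)}\qquad\text{weakly.}
\]
\end{theorem}

In the setting of part (iii), it follows that $S_\kappa$ does not depend on the charts. The formula is explicit at the two extremes of $k$.

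\begin{corollary}\label{cor:explicit}
\textup{(i)} Suppose $k=1$ and \textup{(NB)} holds. Let $\rmd s=H(x)[\rmd x]^{1/2}$ be length along $\Gamma_+$, and let $\gamma=\rmd G/\rmd s$. Then $N^2L_N\to\frac1{24}\big(\int\gamma^{1/3}\,\rmd s\big)^3$.

\textup{(ii)} For every $u$, let $\Gamma_{\rm cx}$ be the set of points of $\Gamma$ at which $H$ is positive definite. Then
\[
N^{2/d}L_N\to\frac{q_d}2\left(\int_{\Gamma_{\rm cx}}(f^d\det H)^{\frac1{d+2}}\,\rmd\theta\right)^{\frac{d+2}d}.
\]
\end{corollary}

\begin{proof}
In (i), $\kappa=A_x(x)/12$ and $\rmd s=A_x(x)^{1/2}\rmd t$. In (ii), both sides vanish if $k<d$. Let $k=d$. Then $X=\theta$ on $\{X\in\Gamma_+\}$ by Proposition~\ref{prop:structure}(i). Conversely, if $\theta\in\Gamma_+$, then almost surely $\ell_\theta=\ell_X$, so $X=\theta$ because there is no bitangency. Thus $G=F$ on $\Gamma_+=\Gamma_{\rm cx}$. Substitute $t=\nabla u$, $g=f/\det H$ and $A_x(x)=H(x)^{-1}$.
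\end{proof}

For $d=1$, signals accumulate on $\Gamma_+$ with density proportional to $(fu'')^{1/3}$. When $u$ is convex and $f$ and $u''$ are logconcave, this density is single-peaked, in agreement with the single-dipped interval widths of \citet{LSZ}. The limit also shows where scrutiny is greatest: at the mode of $fu''$.

\medskip
\noindent\textbf{Example~\ref{ex:rs} (continued).}
Here $k=1$ and $\nabla u$ is injective. So $N^2L_N$ has a finite positive limit for every prior in our model, although the state is two-dimensional. For the uniform prior, put $z=(\theta_1+\theta_2)/2$. The price $p=z^2$ certifies that $X=(z,z)$ is optimal. Since $z$ has density $4\min\{z,1-z\}$, Corollary~\ref{cor:explicit}(i) gives $L_N\sim9/(128N^2)$.

\section{Coarsening the Unconstrained Optimum}

Let $\overline L_N$ be the infimum of the loss over coarsenings of $X$ with at most $N$ signals.

\begin{theorem}\label{thm:sep}
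Suppose \textup{(NB)} holds and $\Gamma_+\ne\emptyset$. Then $N^{2/k}\overline L_N\to\cZ(\overline\kappa)\in(0,\infty)$. If $C_x$ is umbilic for $G$-almost every $x\in\Gamma_+$, then $L_N/\overline L_N\to1$. Otherwise $\limsup L_N/\overline L_N<1$.
\end{theorem}

\begin{proof}
The limit is proved together with Theorem~\ref{thm:sharp}. It is finite by Lemma~\ref{lem:cover}(i) and \eqref{eq:garble}, and positive because $G(\Gamma_+)>0$. In the umbilic case, (NF) holds and $\kappa=\overline\kappa$, so Theorem~\ref{thm:sharp}(iii) applies. Otherwise Proposition~\ref{prop:local} gives $\cZ(\kappa)<\cZ(\overline\kappa)$, and Theorem~\ref{thm:sharp}(i) applies.
\end{proof}

A coarsening treats all states in a pool alike. In a pool that is not umbilic, different states are hurt most by errors in different directions. The designer gains by letting the shape of a cell change along the pool while its volume stays fixed. Keeping the volume fixed keeps the signal balanced.

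\begin{example}[Two problems sharing one budget]
Let $u(x)=x_3^2-x_1x_2$. This adds a quadratic estimation problem to a version of Example~\ref{ex:rs} in which the second coordinate is reversed. Here $d=3$ and $k=2$. Let
\[
\Theta=\{\theta:\ \theta_1/2\le\theta_2\le2\theta_1,\ 1\le\theta_1+\theta_2\le4,\ 0\le\theta_3\le1\},
\]
and write $\theta=(re^s,re^{-s},\theta_3)$. Take any full-support density under which $\theta_3$ is independent of $(r,s)$ and $\E[r\mid s]=1$. Put $X=(e^s,e^{-s},\theta_3)$ and $p=\theta_3^2+1-2\sqrt{\theta_1\theta_2}$. Then $p$ is convex, $p-u=(r-1)^2$, and $\E p(\theta)=\E u(X)$. So the unconstrained optimum reveals $s$ and $\theta_3$ and conceals $r$. For $x'=(e^{s'},e^{-s'},x_3')$,
\[
R(\theta,x')=2r\big(\cosh(s'-s)-1\big)+(x_3'-\theta_3)^2 .
\]
In the coordinates $(s,x_3)$ we have $A_x(\theta)=2\operatorname{diag}(r,1)$, so the pools are not umbilic. In either problem alone, coarsening the unconstrained optimum is asymptotically optimal. When the two share a budget it is not, even though they are independent and the payoff is additive.
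\end{example}

\section{Discussion}

Theorem~\ref{thm:rate} needs neither (NB) nor (NF), and Theorem~\ref{thm:sep} does not need (NF). We have not shown that the limit in Theorem~\ref{thm:sharp}(iii) exists without these conditions. Condition (NB) restricts only $\Gamma_+$, so it allows the bi-pooling of \citet{ABSY} in the scalar model. It excludes a $k$-dimensional family of bi-pools. If only (NF) fails, parts (i) and (ii) of Theorem~\ref{thm:sharp} still bound the constant on both sides.

When $\Gamma_+$ is empty, the Hessian is singular somewhere on $\Gamma$, and Theorem~\ref{thm:rate} need not determine the exact order. If the reason is that $u$ depends only on a few linear statistics of the state, one can take those statistics as the state and apply the theorem to them.

\section{Conclusion}

With many attributes and a conflict of interest, the cost of coarseness is governed by the number of directions in which the designer's payoff is convex. Signals go where pools are likely and costly to confuse. With one such direction and no bitangency, the designer can first decide what to hide and then decide how to round, at asymptotically no cost. With several such directions, the two decisions may have to be made together.

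\appendix
\section*{Appendix}

\begin{proof}[\bf Proof of Proposition~\ref{prop:structure}]
Work in one chart, and let $\cN_x$ be the linear span of $C_x-x$. On $C_x$ we have $u\le p=\ell_x$, with equality at the relative interior point $x$. So $H(x)$ is negative semidefinite on $\cN_x$, and $\cN_x\cap E=\{0\}$. By Lemma~\ref{lem:ac} and the injectivity of $t$, the law of $\theta-P\theta$ given $X=x$ is absolutely continuous on $E^\perp$ for almost every $x$. Hence $\dim\cN_x\ge d-k$, so $\R^d=E\oplus\cN_x$. This proves (i).

Let $\mathcal D=t(\Gamma\cap U)$, with inverse map $t\mapsto x(t)$. Fix $\theta\in\R^d$ and put $\phi(t)=\ell_{x(t)}(\theta)$. For $x$ as above, write $\theta=\theta_0+a$ with $\theta_0\in x+\cN_x$ and $a\in E$. With $t=t(x)$ and $t'=t(x')$,
\[
\phi(t')-\phi(t)-a\cdot(t'-t)=(\ell_{x'}-\ell_x)(\theta_0).
\]
The affine function $\ell_x-\ell_{x'}$ is nonnegative on $C_x$, and is at most $C|x'-x|^2$ at the relative interior point $x$. It is therefore $O(|t'-t|^2)$ at $\theta_0$. So $t$ belongs, for some integer $j$, to the set $\mathcal D_j$ of points $s\in\mathcal D$ that admit a vector $a_s$ with $|a_s|\le j$ and
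\[
|\phi(t')-\phi(s)-a_s\cdot(t'-s)|\le j|t'-s|^2\qquad\text{for all }t'\in\mathcal D .
\]

Such a bound yields a second-order expansion almost everywhere, as in \citet{CZ}. Here is a direct argument. Define
\begin{align*}
\phi^-(t')&=\sup_{s\in\mathcal D_j}\big\{\phi(s)+a_s\cdot(t'-s)-j|t'-s|^2\big\},\\
\phi^+(t')&=\inf_{s\in\mathcal D_j}\big\{\phi(s)+a_s\cdot(t'-s)+j|t'-s|^2\big\}.
\end{align*}
Then $\phi^-\le\phi\le\phi^+$ on $\mathcal D$, with equality on $\mathcal D_j$. The functions $j|\cdot|^2+\phi^-$ and $j|\cdot|^2-\phi^+$ are convex, so $\phi^-$ and $\phi^+$ have second-order expansions almost everywhere. At density points of $\mathcal D_j$ the two expansions agree. Hence $\phi$ has a second-order expansion relative to $\mathcal D$ at almost every point of $\mathcal D_j$.

Apply this to $d+1$ affinely independent states. For $G$-almost every $x$ we obtain, uniformly over $\theta\in\Theta$,
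\[
\ell_{x'}(\theta)=\ell_x(\theta)+a_x(\theta)\cdot(t'-t)-\tfrac12A_x(\theta)[t'-t]+o(|t'-t|^2),
\]
with $a_x$ and $A_x$ affine in $\theta$ and measurable in $x$. If $\theta\in C_x$, the left side is maximized at $t'=t$, which is a density point of $\mathcal D$. So $a_x(\theta)=0$, and \eqref{eq:expansion} follows. Lemma~\ref{lem:dual}(iii) gives $A_x(\theta)\ge2c(\theta)I$ almost surely, and $A_x(x)$ is the mean of $A_x(\theta)$. This proves (ii).

By Rademacher's theorem, $x(t)$ has a derivative $\dot x$ almost everywhere. Let $\cT_x$ be its range. We have $R(x,x')=u(x)-\ell_{x'}(x)=\frac12H(x)[x'-x]+o(|x'-x|^2)$. Comparison with \eqref{eq:expansion} gives $H(x)[\dot xv]=A_x(x)[v]>0$ for $v\neq0$. Since $H(x)$ is negative semidefinite on $\cN_x$, (iii) follows.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:local}]
Write $A=A_x$. Conditioning on $Z$ and using \eqref{eq:zador} gives $\kappa\ge\underline\kappa>0$. A signal that depends only on $T$ is balanced and has cost $\E A(x)[T-\tau_\sigma]$, so $\kappa\le\overline\kappa$. If $A(Z)=a(Z)A(x)$, then $\E a(Z)=1$ and $\underline\kappa=\overline\kappa$.

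Suppose the pool is not umbilic. Change coordinates linearly so that $A(x)=I$. The law of $A(Z)$ then has a nonscalar matrix $A_0$ in its support. The unit cube becomes a parallelepiped, which we dilate to a domain $\Pi$ of large volume $v$. Let the finite set $\Lambda\subset\Pi$ minimize
\begin{equation}\label{eq:energy}
\#\Lambda+\int_\Pi\operatorname{dist}(t,\Lambda)^2\,\rmd t .
\end{equation}
Denote the two terms by $n$ and $\mathcal E$. By \eqref{eq:zador}, as $v\to\infty$ the ratio $n/v$ tends to the minimizer of $\beta+q_k\beta^{-2/k}$, and $(n/v)^{2/k}\mathcal E/v\to q_k$. It therefore suffices to find a balanced assignment to these sites whose cost, integrated over $\Pi$, is at most $\mathcal E-cv$.

Every point of $\Pi$ is within a bounded distance of $\Lambda$, since adding a site at distance $r$ from $\Lambda$ lowers the integral by at least $cr^{k+2}$. Sites are also uniformly separated, since deleting one of two sites at distance $r\le1$ raises the integral by at most $Cr$.

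A \emph{swap} consists of sites $\tau,\tau'$ and points $t,t'$ interior to their respective Voronoi cells, such that $(t-t')\cdot A_0(\tau-\tau')<0$. It is a \emph{$\delta$-swap} if this number is at most $-\delta$ and the $\delta$-balls around $t$ and $t'$ lie in the cells. Exchanging the assignments of the two balls preserves the volume of each cell. It changes the cost under a matrix $A'$ by $2(t-t')\cdot A'(\tau-\tau')$ times the volume of a ball.

We claim that, for some $\delta>0$ and all large $v$, every ball of radius $1/\delta$ in $\Pi$ contains a $\delta$-swap. Granting this, choose $cv$ disjoint $\delta$-swaps. Perform them when $A(Z)$ is close to $A_0$, and use the Voronoi partition otherwise. The signal is independent of $Z$, hence balanced, and the cost falls by at least $cv$.

Suppose the claim fails. Translate the offending balls to the origin and let $\delta\to0$. Along a subsequence, the sites converge locally to a separated set $\Lambda_\infty\subset\R^k$ with bounded covering radius. This set has no swap, and no change to finitely many of its sites lowers \eqref{eq:energy}. Either would persist along the sequence.

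Let $\tau,\tau'\in\Lambda_\infty$ have cells that share a facet. Then $A_0(\tau-\tau')$ is normal to the facet, since otherwise two points near the facet would form a swap. So $\tau-\tau'$ is an eigenvector of $A_0$. Let $E_1$ be one eigenspace and $E_2=E_1^\perp$, with $j=\dim E_2\ge1$. Every facet normal lies in $E_1$ or in $E_2$, so every cell is a product $W_1\times W_2$. Voronoi cells meet in whole facets. Hence crossing a facet with normal in $E_2$ changes neither $W_1$ nor the $E_1$-coordinate of the site. It follows that a column $W_1\times E_2$ is a union of cells whose sites form a set $\{a\}\times\Lambda_2$. The set $\Lambda_2$ is separated and has bounded covering radius in $E_2$.

Fix a nonzero $s\in E_2$ shorter than half the separation, and let $r$ be large. Serve the part of the column where $|t_2|\le r$ from the nearest of the shifted sites $\{a\}\times(\Lambda_2+s)$. Serve all other points as before, and keep only the sites in use. This translates the pattern inside a ball of $E_2$, so both terms of \eqref{eq:energy} change by $O(r^{j-1})$.

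Now fix $t_1\in\partial W_1$, and take $\lambda\in\Lambda_2$ with $|\lambda|\le r-1$. The point $(t_1,\lambda)$ is served at cost $|t_1-a|^2+|s|^2$. It lies on the boundary of the column, so some site outside the column offers cost $|t_1-a|^2$. Reassigning the nearby points of the column saves an amount that is bounded away from zero. There are at least $cr^j$ such $\lambda$. For large $r$ we have lowered \eqref{eq:energy}, a contradiction.
\end{proof}

For fixed $n$ and a fixed bound on the sites, the least cost of a tile is lower semicontinuous in $(\rho,A)$, by weak compactness. So $\kappa(x)$ is measurable. Call a compact set $\cK\subset\Gamma_+$ \emph{uniform} if it has the following properties:
\begin{itemize}
\item all its points are assigned to one chart, satisfy Proposition~\ref{prop:structure}, and have $g>0$;
\item $g$, $\kappa$, $A_x$, $\cT_x$ and $F_x$ are continuous on $\cK$, the last in the Wasserstein distance $W_1$;
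\item the error terms in Proposition~\ref{prop:structure} are uniform over $x\in\cK$.
\end{itemize}
By the theorems of Lusin and Egorov, finitely many disjoint uniform sets cover $\Gamma_+$ up to arbitrarily small $G$-measure.

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}(i)]
Put $\beta=(g\kappa)^{k/(k+2)}$ and $S=S_\kappa$. We may assume $S(\Gamma_+)<\infty$. Fix $\eps\in(0,1)$, a uniform set $\cK$ and a point $x_0\in\cK$. Choose a tile for $x_0$ with $n$ signals, each of positive probability, and cost at most $(1+\eps)\kappa(x_0)n^{-2/k}$. Let $\delta$ be small. Constants in $O(\cdot)$ may depend on $x_0$ and the tile. Let $\Omega\subset\cK$ be a Borel set on which $x$, $g$, $\kappa$, $A_x$, $\cT_x$ and $F_x$ are within $\delta$ of their values at $x_0$.

\emph{Step 1: Placing tiles.} For small $h$, divide $\R^k$ into cubes of side $b=(n/\beta(x_0))^{1/k}h$, and give each cube a scaled copy of the tile. Keep a cube if $t(\Omega)$ fills all but a fraction $\delta$ of it and comes within $\delta b$ of each of its sites. By Lebesgue's density theorem, the measure of the part of $\Omega$ outside the kept cubes tends to zero with $h$. The kept cubes use at most $(1+O(\delta))S(\Omega)h^{-k}$ signals.

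Fix a kept cube $Q$, and choose labels $\xi_i\in\Omega$ with $|t(\xi_i)-\tau_i|\le\delta b$. Condition on $X\in\Omega$ and $t(X)\in Q$. Using $X$ alone, draw $T$ uniform on $Q$ with $\Prob(T\ne t(X))=O(\delta)$. Using $(X,\theta)$ and independent randomness, draw $Z$ from an optimal coupling of $F_X$ with $F_{x_0}$. Then $Z\sim F_{x_0}$ is independent of $T$, and $\E|Z-\theta|\le\delta$. Draw $\sigma$ from $(T,Z)$ as the tile prescribes.

\emph{Step 2: Rebalancing.} Let $P_0$ be the orthogonal projection onto $\cT_{x_0}^\perp$, and put $Y=P_0(\theta-X)$. Then $\E Y=0$. By Proposition~\ref{prop:structure}(iii), the covariance $\Sigma$ of $Y$ has a bounded inverse on $\cT_{x_0}^\perp$ when $\delta$ is small. The vectors $e_i=\E[Y;\sigma=i]$ sum to zero, and they are $O(\delta)$ because the tile is balanced. With probability $\eta$, redraw the signal, choosing $i$ with probability
\[
\frac1n-\frac{1-\eta}\eta\,e_i\cdot\Sigma^{-1}Y .
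\]
These are valid probabilities for some $\eta=O(\delta)$. The new signal, still called $\sigma$, satisfies $\E[Y\mid\sigma]=0$.

\emph{Step 3: The loss.} By \eqref{eq:expansion}, the first term in \eqref{eq:loss} is at most
\[
\tfrac12b^2\big((1+\eps)\kappa(x_0)n^{-2/k}+O(\delta)\big)
\]
for small $h$. For the second term, Step 2 and Proposition~\ref{prop:structure}(iii) give
\[
P_0(m_i-\xi_i)=\E[P_0(X-\xi_i)\mid\sigma=i]=O(\delta b).
\]
Both $m_i$ and $\xi_i$ are within $O(\delta)$ of $x_0$. In that neighborhood $H$ is uniformly positive definite on $\cT_{x_0}$, so $H[v]\ge-C|P_0v|^2$ for all $v$. Hence $\ell_{\xi_i}(m_i)-u(m_i)\le C\delta^2b^2$.

Sum over the kept cubes. If $\delta$ is small enough, then for all small $h$ we have used at most $(1+2\eps)S(\Omega)h^{-k}$ signals and lost at most $\frac12(1+2\eps)S(\Omega)h^2$.

\emph{Step 4: The remainder.} By compactness, each uniform set splits into finitely many such sets $\Omega$. So we can treat all of $\Gamma_+$ in this way, except for a set of $G$-measure at most $\eps^3$. On that set, use Lemma~\ref{lem:cover}(i) with diameter $h/\eps$. This takes $C\eps^kh^{-k}$ signals and loses $C\eps h^2$. Outside $\Gamma_+$, use Lemma~\ref{lem:cover}(ii). With $s_\eps=(1+2\eps)S(\Gamma_+)+C\eps$, the experiment has at most $s_\eps h^{-k}$ signals and loss at most $\frac12s_\eps h^2$. Take $h=(s_\eps/N)^{1/k}$, let $N\to\infty$, and then let $\eps\to0$.

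If we use only tiles whose signal depends on $T$ alone, then $\overline\kappa$ replaces $\kappa$, Step 2 is unnecessary, and the experiment is a garbling of $X$. Thus $\limsup N^{2/k}\overline L_N\le\cZ(\overline\kappa)$.
\end{proof}

A magnified piece of a good experiment is only approximately balanced, and we have no control over the rate of approximation. The next lemma shows that this slack is worth nothing. We use Theorem 1 of \citet{Peyre}: for probability measures $\mu,\mu'$ on $\R^k$,
\begin{equation}\label{eq:peyre}
W_2(\mu,\mu')\le2\sup\Big\{\int\psi\,\rmd(\mu'-\mu):\ \psi\in C^1,\ \int|\nabla\psi|^2\,\rmd\mu\le1\Big\}.
\end{equation}

\begin{lemma}\label{lem:repair}
Let $A$ be affine and positive definite on the compact support of $\rho$, and let $\beta>0$. Consider a sequence of triples $(T,Z,\sigma)$ in which $T$ is uniform on $[0,w]^k$ with $w\to\infty$, $Z\sim\rho$ is independent of $T$, and $\sigma\in\{0,1,\dots,n\}$ with $n\le\beta w^k$. Given sites $\tau_i$, put $D=T-\tau_\sigma$ if $\sigma\ne0$, and $D=0$ otherwise. If
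\[
\delta:=\Prob(\sigma=0)+\sum_{i\ge1}\big|\E[Z-\E Z;\sigma=i]\big|\to0,
\]
then $\liminf\E A(Z)[D]\ge\kappa(\rho,A)\,\beta^{-2/k}$.
\end{lemma}

\begin{proof}
Assume that $\E Z=0$ and that $\E A(Z)[D]$ tends to a finite limit $\mathcal C$. Then $\E|D|^2\le C$. Fix $\eps\in(0,1)$ and a smooth function $\chi_0:\R^k\to[0,1]$ with compact support in $(0,1)^k$ and $\int\chi_0\ge1-\eps$. Then fix a large integer $M$. Constants $C_\eps$ depend on $\eps$ but not on $M$ or $w$. We cut the cube into blocks and turn most blocks into exact tiles.

\emph{Step 1: Choosing the scale.} We have $\sum_{l\ge0}4^l\,\Prob(|D|>2^l)\le2\E|D|^2$. So along a subsequence there is a fixed $K\ge1$ with $K^2\Prob(|D|>K)\le M^{-2M-2}$. Reset $\sigma$ and $D$ to $0$ where $|D|>K$. This does not raise the cost, and for large $w$ it leaves $\delta\,(KM^M)^2\le C/M^2$.

Consider nested grids of cubes of side $KM^l$, for $l=0,\dots,M$. Ignore the incomplete cubes of the coarsest grid, which fill a vanishing fraction of $[0,w]^k$. Let $J(t,z)=\E[D\mid T=t,Z=z]$, and let $J_l$ be its average in $t$ over the cubes of grid $l$. The differences $J_l-J_{l+1}$ are orthogonal in $L^2$. So for some $l<M$, the mean square of $J_l-J_{l+1}$ is at most $C/M$. Call the cubes of side $B=KM^{l+1}$ \emph{blocks}. Note that
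\begin{equation}\label{eq:scales}
K/B\le1/M,\qquad \delta B^2\le C/M^2 .
\end{equation}

\emph{Step 2: A balanced measure on a block.} Fix a block $Q$ and condition on $T\in Q$. Densities below are taken with respect to the product of the uniform law on $Q$ and $\rho$. Let $\chi$ be $\chi_0$ rescaled to $Q$. For large $M$ it vanishes within distance $3K$ of $\partial Q$. Let $s(z)$ be the value of $J_{l+1}(\cdot,z)$ on $Q$, so that $|s(z)|\le K$. We add up three measures on triples $(t,z,\text{signal})$.

(a) Take the law of $(T-s(Z),Z,\sigma)$, weighted by $\chi(\tau_\sigma)\mathbf 1_{\{\sigma\ne0\}}$. It uses only signals with sites in $Q$, and its density in $(t,z)$ is
\[
\nu(t,z)=\E\big[\chi(t+s(z)-D)\mathbf 1_{\{\sigma\ne0\}}\ \big|\ T=t+s(z),\,Z=z\big].
\]
In particular, $\nu-\chi\le C_\eps/M$. Its cost is at most $\E A(Z)[D-s(Z)]\le\E A(Z)[D]$, because $s(z)$ is the mean of $D$ given $Z=z$. Signal $i$ has $z$-moment $e_i=\chi(\tau_i)\E[Z;\sigma=i]$.

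(b) Let $\Sigma$ be the covariance of $\rho$, inverted on the span of its support. Let $C_0$ bound $|\Sigma^{-1}z|$ on that support. Give signal $i$ the further density $C_0|e_i|-e_i\cdot\Sigma^{-1}z$, which lies in $[0,2C_0|e_i|]$. The signal is now balanced, at an extra cost of at most $CB^2|e_i|$. Call the block \emph{good} if $2C_0\sum_i|e_i|\le\eps/2$. The average of $\sum_i|e_i|$ over blocks is at most $2\delta$. By \eqref{eq:scales}, all but a fraction $C_\eps/M^2$ of the blocks are good, and the average cost of (b) is at most $C/M^2$.

(c) Let $\bar\nu(z)$ be the average of $\nu(\cdot,z)-\chi$ over $Q$. Let $a(z)$ be $\bar\nu(z)$ plus the total density added in (b). Then $\int za(z)\,\rmd\rho=\sum_ie_i-\sum_ie_i=0$. On a good block, $a\le\eps$ when $M$ is large. Add the nonnegative density
\[
1-\chi(t)+\eps-a(z),
\]
and assign it to new signals at the centers of a grid of $\lceil B\eps^{1/4}\rceil^k$ subcubes. These signals are balanced, because the density has $z$-moment zero at each $t$. Its mass is at most $2\eps+\|\nu-\chi\|_{L^1}$, which averages at most $3\eps$ for large $M$. So (c) adds at most $C\eps^{k/4}B^k$ signals per block and an average cost of at most $C\sqrt\eps$.

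Divide the sum of (a), (b) and (c) by $1+\eps$. The result is a probability law in which $Z\sim\rho$ and every signal is balanced. Given $Z=z$, the first coordinate has density
\begin{equation}\label{eq:density}
1+\frac{\nu(t,z)-\chi(t)-\bar\nu(z)}{1+\eps}.
\end{equation}

\emph{Step 3: Making the first coordinate uniform.} Fix $z$, write $s=s(z)$, and let $\|\cdot\|$ be the $L^2$ norm under the uniform law on $Q$. Taylor's formula gives
\[
\nu(t,z)-\chi(t)=\nabla\chi(t)\cdot\big(s-J(t+s,z)\big)+\zeta(t,z),
\]
where $|\zeta|$ is at most the conditional expectation of $C_\eps KB^{-2}|s-D|+\mathbf 1_{\{\sigma=0\}}$ given $T=t+s$ and $Z=z$. All terms vanish if $t+s\notin Q$. By \eqref{eq:scales}, the average of $B^2\|\zeta\|^2$ over blocks and over $z$ is at most $C_\eps/M^2$.

Let $\psi$ have mean zero on $Q$ and $\|\nabla\psi\|\le1$. Poincar\'e's inequality gives $\|\psi\|\le B$. So the field $\Phi(t)=(\psi\nabla\chi)(t-s)$, which is supported in $Q$, satisfies $\|\Phi\|\le C_\eps$ and $\|\nabla\Phi\|\le C_\eps/B$. Write $s-J=(J_{l+1}-J_l)+(J_l-J)$. The second part has mean zero on each cube of side $B/M$. Applying Poincar\'e's inequality to $\Phi$ on those cubes, we obtain
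\[
\Big|\frac1{B^k}\int_Q\psi\,(\nu-\chi)\,\rmd t\Big|\le C_\eps\|J_{l+1}-J_l\|+\frac{C_\eps}M\|J\|+B\|\zeta\| .
\]
By \eqref{eq:peyre} and Step 1, the squared $W_2$ distance from \eqref{eq:density} to the uniform law averages at most $C_\eps/M$. For each $z$, move the first coordinate along an optimal coupling. It becomes uniform and independent of $Z$. The joint law of $Z$ and the signal is unchanged, so we have a tile on $Q$.

\emph{Step 4: Averaging.} If $Q$ contains $n_Q$ of the original sites, then by the definition of $\kappa$ and scaling, its tile costs at least
\[
\kappa(\rho,A)\big(n_QB^{-k}+C\eps^{k/4}\big)^{-2/k}.
\]
Average over the good blocks. Apply Jensen's inequality to this lower bound, and Minkowski's inequality to the move in Step 3. Letting $w\to\infty$ and then $M\to\infty$ gives
\[
\kappa(\rho,A)\big(\beta+C\eps^{k/4}\big)^{-2/k}\le\mathcal C+C\sqrt\eps .
\]
Finally let $\eps\to0$.
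\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}(ii) and (iii)]
Let $\sigma=\sigma_N$ have at most $N$ signals, and pass to a subsequence along which $N^{2/k}L(\sigma_N)$ tends to a finite limit $\mathcal L$. Realize $\sigma$ jointly with $(\theta,X)$, choose supporting labels $\xi_i$, and put $h=N^{-1/k}$.

\emph{Step 1: Good experiments are almost balanced.} Let $(\theta',X')$ be a copy of $(\theta,X)$ that is conditionally independent of it given $\sigma$. Consider any limit in law $(\theta,X,\theta',X',m,\xi)$ of $(\theta,X,\theta',X',m_\sigma,\xi_\sigma)$. Both terms in \eqref{eq:loss} tend to zero, so $p(\theta)=\ell_\xi(\theta)$ and $p(m)=u(m)$. Since $L(\sigma)=\E[p(\theta)-\ell_{m_\sigma}(\theta)]$, Lemma~\ref{lem:dual}(i) also gives $p(\theta)=\ell_m(\theta)$. The same holds with $\theta'$ in place of $\theta$.

Almost surely $p$ has a single supporting plane at $\theta$, and likewise at $\theta'$. Hence $\ell_X=\ell_\xi=\ell_m=\ell_{X'}$. By (NB), we have $X=\xi=m=X'$ on $\{X\in\Gamma_+\}$. Indicators of Borel sets can be approximated by continuous functions in $L^1(G)$, and $X$ has law $G$ for every $N$. It follows that
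\[
|m_\sigma-X|+|\xi_\sigma-X|+|X'-X|\to0\quad\text{in probability on }\{X\in\Gamma_+\}.
\]
Since $X'$ also has law $G$, the same approximation gives $\Prob(X\in\Omega,X'\notin\Omega)\to0$ for each Borel set $\Omega\subset\Gamma_+$. By symmetry,
\[
\E[\theta-m_i;\sigma=i,X\in\Omega]=\E[\theta-\theta';\sigma=i,X\in\Omega,X'\notin\Omega].
\]
Therefore
\begin{equation}\label{eq:almost}
\sum_i\big|\E[\theta-X;\sigma=i,X\in\Omega]\big|\to0 .
\end{equation}

\emph{Step 2: Limiting measures.} Choose $\eps_N\to0$ such that $\Prob(X\in\Gamma_+,|m_\sigma-\xi_\sigma|>\eps_N)\to0$. Define measures on $\Gamma$ by
\[
\alpha_N=\frac1N\sum_{i:\,|m_i-\xi_i|\le\eps_N}\delta_{\xi_i},\qquad
\lambda_N(\Omega)=h^{-2}\,\E[R(\theta,\xi_\sigma);X\in\Omega].
\]
Along a further subsequence they converge weakly to $\alpha$ and $\lambda$, with $\alpha(\Gamma)\le1$ and $\lambda(\Gamma)\le\mathcal L$. Let $\beta$ and $e$ be the densities of their absolutely continuous parts with respect to $\rmd t$. We claim that, $G$-almost everywhere on $\Gamma_+$,
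\begin{equation}\label{eq:pointwise}
2e\ge g\,\varphi\,\beta^{-2/k}
\end{equation}
holds with $\varphi=\underline\kappa$. We also claim it with $\varphi=\kappa$ under (NF), and with $\varphi=\overline\kappa$ if the experiments are coarsenings. The inequality includes the assertion that $\beta>0$.

\emph{Step 3: Magnification.} Let $\cK$ be a uniform set. Take $x_0\in\cK$ such that $t(x_0)$ is a density point of $t(\cK)$, and such that $\beta(x_0)$ and $e(x_0)$ are the derivatives of $\alpha$ and $\lambda$ along the closed cubes $Q_r$ of side $r$ centered at $t(x_0)$. Almost every point of $\cK$ qualifies. In this step $g,\beta,e$ are evaluated at $x_0$, $A=A_{x_0}$, and $o(1)$ refers to $r\to0$.

Condition on $X\in\cK$ and $t(X)\in Q_r$. This event has probability $(g+o(1))r^k$. As in the proof of part (i), construct independent $T$ and $Z$, with $T$ uniform on $Q_r$ and $Z\sim F_{x_0}$, such that $\Prob(T\neq t(X))+\E|Z-\theta|\le\omega_r^2$. Here $\omega_r\to0$ does not depend on $N$. Replace the signal by $0$ unless
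\[
T=t(X),\qquad|Z-\theta|\le\omega_r,\qquad|\xi_\sigma-X|\le r^2,\qquad|m_\sigma-\xi_\sigma|\le\eps_N .
\]
Put $D=(T-t(\xi_\sigma))/h$ if the signal is kept, and $D=0$ otherwise. Kept signals have $t(\xi_i)\in Q_{r+Cr^2}$. Using Step 1 and weak convergence, choose $N=N(r)$ so large that:
\begin{itemize}
\item $w=r/h\to\infty$, and at most $(\beta+o(1))w^k$ signals are kept;
\item $\Prob(\sigma=0)+\sum_{i\ge1}|\E[Z-x_0;\sigma=i]|=o(1)$, which is possible by \eqref{eq:almost};
\item the conditional expectation of $h^{-2}R(\theta,\xi_\sigma)$ is at most $e/g+o(1)$.
\end{itemize}
By \eqref{eq:expansion} and the uniformity of $\cK$, whenever the signal is kept we have
\begin{equation}\label{eq:compare}
2h^{-2}R(\theta,\xi_\sigma)\ge A(Z)[D]-o(1)|D|^2,
\end{equation}
with a nonrandom $o(1)$.

If $A$ is positive definite on $C_{x_0}$, the right side is at least $(1-o(1))A(Z)[D]$. Rescale $T$ by $1/h$ and apply Lemma~\ref{lem:repair} with any constant larger than $\beta$. This gives \eqref{eq:pointwise} with $\varphi=\kappa$.

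In general, fix $\eta>0$. On the event $\{A(Z)\ge\eta I\}$ the error in \eqref{eq:compare} can be absorbed in the same way. Condition on $Z=z$, serve the event $\{\sigma=0\}$ by a grid of spacing $1/\eta$ in the rescaled cube, and apply \eqref{eq:zador}:
\[
\E\big[A(z)[D]\mid Z=z\big]\ge\frac{q_k(\det A(z))^{1/k}}{(\beta+\eta^k+o(1))^{2/k}}-\frac C{\eta^2}\,\Prob(\sigma=0\mid Z=z).
\]
Integrate over $\{A(z)\ge\eta I\}$, let $r\to0$, and then let $\eta\to0$. This gives \eqref{eq:pointwise} with $\varphi=\underline\kappa$. Since $\underline\kappa=\kappa$ at umbilic pools, the claim under (NF) is complete.

For a coarsening, $\E[R(\theta,\xi_\sigma)\mid X,\sigma]=R(X,\xi_\sigma)$, because $R(\cdot,\xi)$ is affine on $C_X$. We may then replace $\theta$ by $X$ and $Z$ by $x_0$ throughout this step. The last argument gives \eqref{eq:pointwise} with $\varphi=\overline\kappa$.

\emph{Step 4: Allocating the budget.} By H\"older's inequality and \eqref{eq:pointwise}, with integrals taken over $\{g>0\}$,
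\[
S_\varphi(\Gamma_+)\le\Big(\int g\varphi\beta^{-2/k}\,\rmd t\Big)^{\frac k{k+2}}\Big(\int\beta\,\rmd t\Big)^{\frac2{k+2}}\le(2\mathcal L)^{\frac k{k+2}} .
\]
Thus $\mathcal L\ge\cZ(\varphi)$. Together with the upper bounds already proved, this gives (ii), the limit in (iii), and the limit in Theorem~\ref{thm:sep}. Finiteness follows from Theorem~\ref{thm:rate}.

Finally, suppose that $\mathcal L=\cZ(\kappa)>0$ and take $\varphi=\kappa$. Both inequalities above are equalities. So $\int\beta\,\rmd t=1$, and $\beta$ is proportional to $(g\kappa)^{k/(k+2)}$. Since $\alpha(\Gamma)\le1$, we get $\alpha=S_\kappa/S_\kappa(\Gamma_+)$. In particular, only $o(N)$ signals are left out of $\alpha_N$. The others satisfy $|m_i-\xi_i|\le\eps_N$, so $N^{-1}\sum_i\delta_{m_i}\to\alpha$. Every subsequence has a further subsequence with this limit, so the whole sequence converges.
\end{proof}

\begin{thebibliography}{99}\small

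\bibitem[Agrell and Allen(2023)]{AA}
Agrell, E., and B. Allen (2023). ``On the Best Lattice Quantizers.'' \emph{IEEE Transactions on Information Theory} 69.

\bibitem[Arieli et al.(2023)]{ABSY}
Arieli, I., Y. Babichenko, R. Smorodinsky, and T. Yamashita (2023). ``Optimal Persuasion via Bi-pooling.'' \emph{Theoretical Economics} 18, 15--36.

\bibitem[Aybas and Turkel(2019)]{AT}
Aybas, Y. C., and E. Turkel (2019). ``Persuasion with Coarse Communication.'' arXiv:1910.13547.

\bibitem[Bergemann, Yeh and Zhang(2021)]{BYZ}
Bergemann, D., E. Yeh, and J. Zhang (2021). ``Nonlinear Pricing with Finite Information.'' \emph{Games and Economic Behavior} 130, 62--84.

\bibitem[Boutoille and Pag\`es(2026)]{BP}
Boutoille, G., and G. Pag\`es (2026). ``Zador Theorem for Optimal Quantization with Respect to Bregman Divergences.'' arXiv:2604.02354.

\bibitem[Calder\'on and Zygmund(1961)]{CZ}
Calder\'on, A. P., and A. Zygmund (1961). ``Local Properties of Solutions of Elliptic Partial Differential Equations.'' \emph{Studia Mathematica} 20, 171--225.

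\bibitem[Dughmi, Kempe and Qiang(2016)]{DKQ}
Dughmi, S., D. Kempe, and R. Qiang (2016). ``Persuasion with Limited Communication.'' arXiv:1606.07843.

\bibitem[Dworczak and Kolotilin(2024)]{DK}
Dworczak, P., and A. Kolotilin (2024). ``The Persuasion Duality.'' \emph{Theoretical Economics} 19, 1701--1755.

\bibitem[Dworczak and Martini(2019)]{DM}
Dworczak, P., and G. Martini (2019). ``The Simple Economics of Optimal Persuasion.'' \emph{Journal of Political Economy} 127, 1993--2048.

\bibitem[Fonseca and M\"uller(1992)]{FM}
Fonseca, I., and S. M\"uller (1992). ``Quasi-convex Integrands and Lower Semicontinuity in $L^1$.'' \emph{SIAM Journal on Mathematical Analysis} 23, 1081--1098.

\bibitem[Graf and Luschgy(2000)]{GL}
Graf, S., and H. Luschgy (2000). \emph{Foundations of Quantization for Probability Distributions.} Lecture Notes in Mathematics 1730, Springer.

\bibitem[Kramkov and S\^{\i}rbu(2022)]{KS}
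Kramkov, D., and M. S\^{\i}rbu (2022). ``Backward Martingale Transport and Fitzpatrick Functions in Pseudo-Euclidean Spaces.'' arXiv:2209.04664.

\bibitem[Le Treust and Tomala(2019)]{LT}
Le Treust, M., and T. Tomala (2019). ``Persuasion with Limited Communication Capacity.'' \emph{Journal of Economic Theory} 184.

\bibitem[Lyu, Suen and Zhang(2023)]{LSZ}
Lyu, Q., W. Suen, and Y. Zhang (2023). ``Coarse Information Design.'' arXiv:2305.18020.

\bibitem[Malamud, Cieslak and Schrimpf(2021)]{MCS}
Malamud, S., A. Cieslak, and A. Schrimpf (2021). ``Optimal Transport of Information.'' arXiv:2102.10909.

\bibitem[Malamud and Schrimpf(2021)]{MS}
Malamud, S., and A. Schrimpf (2021). ``Persuasion by Dimension Reduction.'' arXiv:2110.08884.

\bibitem[Martinian, Wornell and Zamir(2004)]{MWZ}
Martinian, E., G. W. Wornell, and R. Zamir (2004). ``Source Coding with Encoder Side Information.'' arXiv:cs/0412112.

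\bibitem[Peyre(2018)]{Peyre}
Peyre, R. (2018). ``Comparison between $W_2$ Distance and $\dot H^{-1}$ Norm, and Localization of Wasserstein Distance.'' \emph{ESAIM: Control, Optimisation and Calculus of Variations} 24. arXiv:1104.4631.

\bibitem[Rayo and Segal(2010)]{RS}
Rayo, L., and I. Segal (2010). ``Optimal Information Disclosure.'' \emph{Journal of Political Economy} 118, 949--987.

\bibitem[Wilson(1989)]{Wilson}
Wilson, R. (1989). ``Efficient and Competitive Rationing.'' \emph{Econometrica} 57, 1--40.

\bibitem[Zador(1982)]{Zador}
Zador, P. L. (1982). ``Asymptotic Quantization Error of Continuous Signals and the Quantization Dimension.'' \emph{IEEE Transactions on Information Theory} 28, 139--149.

\end{thebibliography}
\end{document}
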